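# A short proof of the asymptotic normality of the maximum likelihood estimator for max-stable distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dombry, Engelke and Oesting proved that the full maximum likelihood estimator in a parametric max-stable model is asymptotically normal and efficient, under conditions on either the exponent function or the angular density. We give a short, self-contained proof that covers both cases and needs fewer hypotheses. It uses no general theorem on likelihood estimators, no differentiability in quadratic mean, and no entropy, chaining or peeling argument.

## 1. The theorem

### Setting

Let $e^{-V_\theta}$, $\theta\in\Theta\subset\mathbb R^D$, be max-stable distribution functions on $(0,\infty)^k$ with unit Fréchet margins. In terms of the angular measure $H_\theta$ on the unit simplex,
$$V_\theta(z)=k\int\max_i (w_i/z_i)\,H_\theta(dw).\tag{1}$$
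As in [DEO], the likelihood is
$$f_\theta(z)=e^{-V_\theta(z)}\sum_{\mathcal P}\prod_{\tau\in\mathcal P}W_{\theta,\tau}(z),\qquad W_{\theta,\tau}=-\partial_\tau V_\theta\ge0.\tag{2}$$
Here $\mathcal P$ runs over the partitions of $\{1,\dots,k\}$, and $\partial_\tau$ differentiates once in each $z_i$, $i\in\tau$.

Suppose that $H_\theta$ has a density $h_{\theta,J}$ on each face $S_J=\{w: w_i>0\iff i\in J\}$. Then the exponent measure has density
$$\lambda_{\theta,J}(x)=k\|x\|_1^{-|J|-1}h_{\theta,J}(x/\|x\|_1)$$
on $(0,\infty)^J$, and (2) is used with
$$W_{\theta,\tau}(z)=\sum_{J\supset\tau}\int_{0<u<z_{J\setminus\tau}}\lambda_{\theta,J}(z_\tau,u)\,du.\tag{3}$$
These formulas are standard; Section 5 recalls their derivation.

Fix an open ball $U\subset\Theta$ centred at $\theta_0$. We write $\nabla$ for the derivative in $\theta$ and $|\cdot|$ for the Euclidean norm. The letter $C$ denotes positive finite constants that do not depend on $\theta\in U$ or on the space variables. We assume one of two conditions on $U$.

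**(A)** The functions $\log V_\theta(z)$ and $\log W_{\theta,\tau}(z)$ are differentiable in $\theta$. For $z$ on the unit sphere of some norm, their gradients are bounded by $C\sum_i z_i^{-\alpha}$, where $0\le\alpha<1/2$.

**(B)** On each face $S_J$, the density $h_{\theta,J}(w)$ exists and is differentiable in $\theta$. Either it does not depend on $\theta$, or
$$h_{\theta,J}(w)\ge C^{-1}\prod_{i\in J}w_i^{b_i-1},\qquad |\nabla h_{\theta,J}(w)|\le C\prod_{i\in J}w_i^{a_i-1},$$
where $0<a_i\le b_i$ and $\gamma_J:=\sum_{i\in J}(b_i-a_i)<1/2$. The exponents may depend on $J$.

Let $Z^{(1)},Z^{(2)},\dots$ be independent copies of $Z\sim f_{\theta_0}$. Put $s=\nabla\log f_\theta|_{\theta=\theta_0}$ and $I=E[s(Z)s(Z)^T]$. Lemma 2 shows that $I$ is finite.

**Theorem.** *Assume (A) or (B), and let $I$ be nonsingular. Let $K\subset U$ be a closed ball centred at $\theta_0$ in which no other parameter gives the same law as $\theta_0$; every sufficiently small ball has this property. Let $\hat\theta_n$ be a measurable maximizer of the likelihood over $K$.*

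*Then $\hat\theta_n\to\theta_0$ almost surely. In particular, $\hat\theta_n$ is eventually a local maximizer in $\Theta$. Moreover,*
$$\sqrt n(\hat\theta_n-\theta_0)=I^{-1}\frac1{\sqrt n}\sum_{i=1}^n s(Z^{(i)})+o_P(1)\ \xrightarrow{d}\ \mathcal N(0,I^{-1}).$$

This contains the main result of [DEO], Theorem 3.5, which assumes identifiability and either A1–A3 or B1–B3. Condition (A) is their A3. Conditions B2–B3 give (B) with $a_i=\beta_i^+$ and $b_i=\beta_i^-$, because in their notation $\gamma_J<\varepsilon\sum_i\beta_i^-<1/2$.

We read B3 as it is used in [DEO]. Faces may carry no mass. On the other faces the products run over the nonzero coordinates, and the lower constant $B^-$ is positive. (Their statement prints $B^-\ge0$, but their proof divides by $B^-$.)

### Previous work

The only earlier proof of this result that I know is the original one. It has three stages.

1. B1–B3 are reduced to A1–A3 by Hölder interpolation between three singular integrals and a two-sided estimate for such integrals [DEO, Appendix A.2]. This is written out only for angular measures concentrated on the interior of the simplex.
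2. The Fisher information is shown to be continuous, using weak convergence of the scores and uniform integrability. Differentiability in quadratic mean then follows from [vdV, Lemma 7.6].
3. A Wald-type consistency theorem and [vdV, Theorem 5.39] are applied. The latter rests on local asymptotic normality, a rate theorem proved by peeling, and bracketing inequalities proved by chaining.

Bienvenüe and Robert [BR] obtain asymptotic normality under higher-order smoothness assumptions. Bücher and Segers [BS] extend the method of stage 3 to parameter-dependent supports and treat the univariate extreme-value family.

### What is new

Each stage is replaced by a shorter argument.

1. The reduction of (B) uses only the identity $\int_0^1x^{a-1}dx=(b/a)\int_0^1x^{b-1}dx$ and scaling. It treats all faces at once (Lemma 1).
2. The squared score is bounded by a *sum of functions of single coordinates*, whose mean therefore does not depend on $\theta$ (Lemma 2). One application of Fatou's lemma then replaces stage 2.
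3. One comparison with drifted Brownian motion gives the rate and the limit law together (Lemma 3).

The proof also shows that the support conditions A1 and B1, the continuity conditions in A2 and B2, and identifiability can all be dropped.

Several ideas are borrowed. The product-rule bound in Lemma 2 and the use of Fréchet moments come from [DEO]. The replacement step in Lemma 3 is the contraction argument of Meir and Zhang [MZ], as extended by Maurer [M]. Localizing by a negative quadratic term follows Liang, Rakhlin and Sridharan [LRS]. The use of Fatou's lemma is Pratt's [P], and the final completion of the square is standard [vdV, proof of Theorem 5.23]. All these steps are proved below.

## 2. A bound on the score

Write $z_{\max}$ and $z_{\min}$ for the largest and smallest coordinates of $z$, and put $\rho=z_{\max}/z_{\min}$.

**Lemma 1.** *Assume (A) or (B). There is $\alpha\in[0,1/2)$ such that, for almost every $z$, the functions $V_\theta(z)$ and $W_{\theta,\tau}(z)$ are differentiable on $U$ and*
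$$|\nabla V_\theta(z)|\le C\rho^\alpha/z_{\min},\qquad |\nabla W_{\theta,\tau}(z)|\le C\rho^\alpha\,W_{\theta,\tau}(z).\tag{4}$$

*Proof.* Assume (A). By homogeneity, $\nabla\log V_\theta$ and $\nabla\log W_{\theta,\tau}$ are invariant under scaling of $z$. They are therefore bounded by $C\rho^\alpha$ everywhere. Since $V_\theta\le k/z_{\min}$, (4) follows.

Assume (B). The bounds on $|\nabla h_{\theta,J}|$ are integrable, so we may differentiate (1), and $|\nabla V_\theta|\le C/z_{\min}$.

Now fix a term $J\supset\tau$ of (3) that depends on $\theta$. For $c\in\{a,b\}$ put
$$G_c(x)=\|x\|_\infty^{-1-\sum_{i\in J} c_i}\prod_{i\in J}x_i^{c_i-1}.$$
By equivalence of norms, $|\nabla\lambda_{\theta,J}|\le CG_a$ and $G_b\le C\lambda_{\theta,J}$. Write $x=(z_\tau,u)$ and integrate over $0<u<z_{J\setminus\tau}$. We claim that
$$\int G_a(x)\,du\le\rho^{\gamma_J}\Big(\prod_{i\in J}\frac{b_i}{a_i}\Big)\int G_b(x)\,du.\tag{5}$$

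Both sides have the same homogeneity in $z$, so we may take $z_{\min}=1$. Then $1\le\|x\|_\infty\le\rho$. Hence both integrals are finite, and
$$G_a(x)\le\rho^{\gamma_J}N(x)\prod_{i\in J}x_i^{a_i-1},\qquad N(x)=\|x\|_\infty^{-1-\sum_{i\in J} b_i}.$$
In the integral of the right side, replace $a_i$ by $b_i$ one index at a time, holding the other variables fixed.

* Where $x_i\ge1$, the integrand can only increase. This is always the case when $i\in\tau$.
* On $0<x_i<1$, the factor $N(x)$ does not depend on $x_i$, because the coordinates in $\tau$ are at least $1$. There we use $\int_0^1x_i^{a_i-1}dx_i=(b_i/a_i)\int_0^1x_i^{b_i-1}dx_i$.

Each replacement costs at most a factor $b_i/a_i$, which proves (5).

The function $W_{\theta_0,\tau}$ is locally integrable, hence finite almost everywhere. At each such point, domination by $CG_a$ shows that (3) is finite and differentiable under the integral sign throughout $U$. Summing (5) over $J$ gives (4), with $\alpha$ the largest of the $\gamma_J$. ∎

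**Lemma 2.** *There is a function $m\ge0$ such that $\int m^2f_\theta$ is finite and independent of $\theta$, and such that for almost every $z$ one of the following holds:*

* *$f_\theta(z)=0$ for all $\theta\in U$;*
* *$\theta\mapsto\log f_\theta(z)$ is finite, differentiable and $m(z)$-Lipschitz on $U$.*

*Proof.* All terms of (2) are nonnegative, so (4) and the product rule give
$$|\nabla f_\theta|\le C\rho^\alpha(1+1/z_{\min})f_\theta\le Cz_{\max}^\alpha(1+1/z_{\min})^2f_\theta .$$
Choose conjugate exponents $p,q\in(1,\infty)$ with $2\alpha p<1$. Since $xy\le x^p+y^q$, we obtain $|\nabla f_\theta|\le mf_\theta$ with
$$m(z)^2=C\sum_{i=1}^k\Big\{z_i^{2\alpha p}+(1+1/z_i)^{4q}\Big\}.$$
Under every $f_\theta$, each $1/z_i$ is standard exponential. So $\int m^2f_\theta$ is a finite constant.

Finally, follow a segment in $U$ from a point where $f_\theta(z)>0$. The function $\log f_\theta(z)$ is $m(z)$-Lipschitz as long as $f_\theta(z)$ stays positive, so $f_\theta(z)$ can never reach zero. ∎

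Max-stability plays no further role in the proof.

## 3. Comparison with Brownian motion

For a standard Brownian motion $B$ and $v,\mu>0$, the variable $\sup_{t\ge0}\{vB(t)-\mu t\}$ is exponential with mean $v^2/(2\mu)$ [KS, §3.5.C]. For a two-sided Brownian motion it follows that
$$E\sup_{t\in\mathbb R}\{vB(t)-\mu|t|\}\le v^2/\mu.\tag{6}$$

**Lemma 3.** *Let $g$ be a random function on a ball $T\subset\mathbb R^D$ centred at $0$. Suppose that $g(0)=0$ and*
$$|g(\theta)-g(\eta)|^2\le\xi^2\,|\theta-\eta|\,(|\theta|+|\eta|)\qquad(\theta,\eta\in T),$$
*where $\xi\ge0$ is a random variable with $E\xi^2<\infty$. Then, for independent copies $g_1,\dots,g_n$ of $g$ and any $\varepsilon>0$,*
$$E\sup_{\theta\in T}\Big\{\sum_{i=1}^n\big(g_i(\theta)-Eg(\theta)\big)-\varepsilon n|\theta|^2\Big\}\le\frac{4\pi D^{3/2}}{\varepsilon}\,E\xi^2 .$$

*Proof.* By continuity and monotone convergence, we may replace $T$ by a finite subset containing $0$. Take independent two-sided Brownian motions $B_1,\dots,B_D$ and put
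$$Y(\theta)=\sqrt\pi\sum_{j=1}^DB_j(|\theta|\theta_j).$$
Let $d=|\theta|\theta-|\eta|\eta$. Expanding both sides shows that
$$2\,d\cdot(\theta-\eta)=(|\theta|+|\eta|)\big\{|\theta-\eta|^2+(|\theta|-|\eta|)^2\big\}.$$
Hence $|\theta-\eta|(|\theta|+|\eta|)\le2|d|\le2\|d\|_1$. The increment $Y(\theta)-Y(\eta)$ is centred normal with variance $\pi\|d\|_1$, so its mean absolute value is $(2\|d\|_1)^{1/2}$. Therefore
$$|g(\theta)-g(\eta)|\le\xi\,E|Y(\theta)-Y(\eta)|.\tag{7}$$

Let $(g',\xi')$ be an independent copy of $(g,\xi)$, take $Y$ independent of both, and put $\zeta=\xi+\xi'$. For any fixed function $\varphi$ on $T$,
$$\begin{aligned}
E\max(\varphi+g-Eg)&\le E\max(\varphi+g-g')\\
&=\tfrac12E\max_{\theta,\eta}\big\{\varphi(\theta)+\varphi(\eta)+(g-g')(\theta)-(g-g')(\eta)\big\}\\
&\le\tfrac12E\max_{\theta,\eta}\big\{\varphi(\theta)+\varphi(\eta)+\zeta\,|Y(\theta)-Y(\eta)|\big\}\\
&=E\max(\varphi+\zeta Y).
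\end{aligned}$$
The first line is Jensen's inequality. The second uses the symmetry of $g-g'$. The third uses (7) and Jensen's inequality. For the last, drop the absolute value by exchanging $\theta$ and $\eta$ if necessary, and use the symmetry of $Y$.

Apply this inequality to each summand in turn, conditionally on the others. This replaces $\sum_i(g_i-Eg)$ by $\sum_i\zeta_iY_i$, where the $(\zeta_i,Y_i)$ are independent copies of $(\zeta,Y)$. The new sum has the law of $\sigma Y$, where $\sigma^2=\sum_i\zeta_i^2$ is independent of $Y$ and $E\sigma^2\le4nE\xi^2$.

With $t_j=|\theta|\theta_j$ we have $|\theta|^2\ge\sum_j|t_j|/\sqrt D$. Maximizing over each $t_j$ separately and using (6), we get
$$E\max_\theta\{\sigma Y(\theta)-\varepsilon n|\theta|^2\}\le D\,E\sup_{t\in\mathbb R}\Big\{\sqrt\pi\,\sigma B(t)-\frac{\varepsilon n|t|}{\sqrt D}\Big\}\le\frac{\pi D^{3/2}E\sigma^2}{\varepsilon n}.\qquad∎$$

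## 4. Proof of the theorem

Translate so that $\theta_0=0$. On $\{f_0>0\}$ put $\ell_\theta=\log(f_\theta/f_0)$, and let $L_n(\theta)=\sum_{i\le n}\ell_\theta(Z^{(i)})$. Expectations are taken under $f_0$. Lemma 2 gives
$$|\ell_\theta-\ell_\eta|\le m|\theta-\eta|,\qquad |s|\le m,\qquad Ee^{\ell_\theta}=1,\qquad E[m^2e^{\ell_\theta}]=Em^2<\infty .$$

**Step 1: the mean.** Put
$$X_\theta=\frac{\big|e^{\ell_\theta}-1-\ell_\theta-\frac12(\theta\cdot s)^2\big|}{|\theta|^2},\qquad M_\theta=m^2(1+e^{\ell_\theta}).$$
Since $0\le e^x-1-x\le\frac12x^2(1+e^x)$, we have $X_\theta\le M_\theta$. As $\theta\to0$, almost surely $X_\theta\to0$ and $M_\theta\to2m^2$, while $EM_\theta=2Em^2$ for all $\theta$. Fatou's lemma applied to $M_\theta-X_\theta$ gives $EX_\theta\to0$. Thus
$$E\ell_\theta=-E\big[e^{\ell_\theta}-1-\ell_\theta\big]=-\tfrac12\theta^TI\theta+o(|\theta|^2).\tag{8}$$

Differentiating at $0$, with domination by $m$, gives $Es=0$. The first equality in (8) shows that $E\ell_\theta\le0$, with equality exactly when $f_\theta=f_0$ almost everywhere. The second shows that $E\ell_\theta<0$ for small $\theta\ne0$. So every sufficiently small ball $K$ has the property stated in the theorem.

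**Step 2: consistency.** By the strong law, almost surely $L_n(\theta)/n\to E\ell_\theta$ on a countable dense subset of $K$, and the Lipschitz bounds $n^{-1}\sum_im(Z^{(i)})$ stay bounded. The convergence is therefore uniform on $K$. The limit is continuous and has its unique maximum at $0$. Hence $\hat\theta_n\to0$ almost surely.

**Step 3: the quadratic expansion.** Let $r_\theta=\ell_\theta-\theta\cdot s$, and for small $\delta>0$ put
$$\omega_\delta=\sup_{0<|\theta|\le\delta}|r_\theta|/|\theta|.$$
Then $\omega_\delta\le2m$, and $\omega_\delta\to0$ almost surely as $\delta\to0$. By dominated convergence, $E[m\omega_\delta]\to0$.

On the ball of radius $\delta$, the increment $|r_\theta-r_\eta|$ is at most $2m|\theta-\eta|$ and also at most $\omega_\delta(|\theta|+|\eta|)$. Multiplying these two bounds shows that Lemma 3 applies to $g(\theta)=\pm r_\theta(Z)$ with $\xi^2=2m\omega_\delta$.

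Put $R_n(\theta)=\sum_{i\le n}\{r_\theta(Z^{(i)})-Er_\theta\}$. For any random $\theta_n\in K$, Lemma 3 and Markov's inequality give
$$P\big(|R_n(\theta_n)|>\varepsilon(1+n|\theta_n|^2)\big)\le P(|\theta_n|>\delta)+16\pi D^{3/2}\varepsilon^{-2}E[m\omega_\delta].$$
If $\theta_n\to0$ in probability, let $n\to\infty$ and then $\delta\to0$. This shows that $R_n(\theta_n)=o_P(1+n|\theta_n|^2)$.

Let $S_n=\sum_{i\le n}s(Z^{(i)})$. Since $Es=0$, we have $L_n(\theta)=\theta\cdot S_n+nE\ell_\theta+R_n(\theta)$. By (8), every such sequence $\theta_n$ satisfies
$$L_n(\theta_n)=\theta_n\cdot S_n-\tfrac n2\,\theta_n^TI\theta_n+o_P(1+n|\theta_n|^2).\tag{9}$$

**Step 4: completing the square.** Let $\tilde\theta_n=I^{-1}S_n/n$. By the central limit theorem, $\sqrt n\,\tilde\theta_n\to\mathcal N(0,I^{-1})$ in law. Redefine $\tilde\theta_n$ as $0$ when it lies outside $K$, an event whose probability tends to zero.

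Put $\Delta_n=\sqrt n(\hat\theta_n-\tilde\theta_n)$. Apply (9) to $\hat\theta_n$ and to $\tilde\theta_n$, and use $n|\tilde\theta_n|^2=O_P(1)$:
$$0\le L_n(\hat\theta_n)-L_n(\tilde\theta_n)=-\tfrac12\Delta_n^TI\Delta_n+o_P(1+|\Delta_n|^2).$$
Since $I$ is positive definite, $|\Delta_n|^2/(1+|\Delta_n|^2)\to0$ in probability. Hence $\Delta_n=o_P(1)$, which proves the theorem. ∎

## 5. Two complements

**Differentiability in quadratic mean.** The proof did not use this property, but it follows at once. The quantity
$$|\theta|^{-2}\big(e^{\ell_\theta/2}-1-\tfrac12\theta\cdot s\big)^2$$
is at most $M_\theta$ and tends to $0$ almost surely. As in Step 1, its expectation tends to $0$. The supports agree by Lemma 2, so this is differentiability in quadratic mean. We thus also recover Propositions 3.2 and 3.3 of [DEO].

A reader willing to quote [vdV, Theorem 5.39], as [DEO] do, can therefore omit Section 3 and Steps 3–4.

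**Derivation of (2)–(3) under (B).** The vector $Z$ is the coordinatewise maximum of a Poisson process whose intensity is the exponent measure $\Lambda$. Since $\Lambda\{x_i>t\}=1/t$ is continuous in $t$, each $Z_i$ is almost surely attained by exactly one point. Grouping the coordinates by that point defines a partition $\mathcal P$.

For a given partition, apply the multivariate Mecke formula [LP, Chapter 4]. It says that an expected sum over distinct points equals the integral against one copy of $\Lambda$ per point, with the remaining points again Poisson with intensity $\Lambda$.

The point belonging to a block $\tau$ must equal $z$ on $\tau$ and lie below $z$ elsewhere. This contributes $W_{\theta,\tau}(z)\,dz_\tau$, with $W_{\theta,\tau}$ as in (3). All remaining points must lie below $z$, which has probability $e^{-V_\theta(z)}$. Multiplying and summing over $\mathcal P$ gives (2).
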